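\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\calc}{\mathcal{C}}

\title{Cores of hyperbolic groups, by counting embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Guirardel, Levitt and Sklinos: a partial elementary map between torsion-free hyperbolic groups is the restriction of an isomorphism between relative cores.

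The proof counts certain classes of embeddings of a fixed group. Their number is determined by the first-order theory, is additive under free products, and is constant along a tower. The Grushko factors of the core can be read from these numbers.
\end{abstract}

\section{Introduction}

Let $G,G'$ be groups and let $A$ be a subgroup of $G$. A map $f:A\to G'$ is \emph{partial elementary} if each tuple of $A$ satisfies the same first-order formulas in $G$ as its image does in $G'$. For $A=\{1\}$ this is elementary equivalence, and for $A=G$ it means that $f$ is an elementary embedding.

Since the solution of Tarski's problem \cite{Se6,KM}, these notions have been studied in hyperbolic groups by means of towers. Removing as many \'etages as possible from $G$, while keeping $A$ at the bottom, leaves a subgroup called a core of $G$ relative to $A$ (see Section \ref{over}). Our goal is a simple proof of the main theorem of \cite{GLS}.

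\begin{thm}[Guirardel--Levitt--Sklinos]\label{main}
Let $G,G'$ be torsion-free hyperbolic groups, $A$ any subgroup of $G$, and $f:A\to G'$ a partial elementary map. If $C$ is a core of $G$ relative to $A$, and $C'$ is a core of $G'$ relative to $f(A)$, then $f$ extends to an isomorphism $C\to C'$.
\end{thm}

The group $A$ may be trivial, cyclic, or infinitely generated. The theorem brings together work of Sela on elementary equivalence \cite{Se7}, of Perin on elementary embeddings \cite{Pe}, and of Perin--Sklinos and Ould Houcine on homogeneity \cite{PS,OH}. Dente-Byron and Perin \cite{DP} treated the case where $G=G'$ and $A$ is finitely generated. The converse statement is derived in \cite{GLS} from Sela's elementary embedding theorem, and we neither use nor reprove it.

The proof in \cite[Section 9]{GLS} has three main parts.
\begin{itemize}
\item Marked elements are chosen in the Grushko factors of the cores, and two notions of engulfing are used to prevent different factors from having conjugate images. A similar device appears in \cite{DP}.
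\item Embeddings are pushed down a tower.
\item Non-injective preretractions are also pushed down a tower. This requires a series of lemmas that change the target of a surface map while keeping its image non-abelian.
\end{itemize}
We replace the first part by a count, and the other two by one lemma about one retraction (Lemma \ref{transfer}). We never reorder a tower, stabilize it, or prove that its base factors are malnormal. The only preretractions that we analyze are endomorphisms of a single factor.

Besides elementary surface topology and Bass--Serre theory, we quote the JSJ decomposition, the shortening argument, the co-Hopf property and equational noetherianity (Theorems \ref{jsj} and \ref{short}). These are also used in \cite{GLS}, and they involve neither towers nor logic. Everything that we need about towers is proved below.

Several ideas are borrowed. Comparing morphisms on the rigid vertex groups of a JSJ decomposition, and producing retractions by pinching curves, are due to Sela and Perin \cite{Se6,Pe}. Lemma \ref{key} is a variant of \cite[Lemma 3.3]{GLS19}, Proposition \ref{crit} is a variant of a criterion of \cite[Section 4]{GLS}, and the folding argument of Subsection \ref{ident} is that of \cite[Proposition 6.1]{Pe}. Recovering a structure from numbers of morphisms goes back to Lov\'asz \cite{Lo}, and Andr\'e \cite{An} has used numbers of conjugacy classes of finite subgroups as first-order invariants. What we add is the invariant of Definition \ref{faith} and the proof built on it.

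\section{Overview of the paper}\label{over}

Throughout, $G,H,J,K,C$ denote torsion-free hyperbolic groups.

\paragraph{Towers and cores.}
Surfaces are compact and connected. Four surfaces of Euler characteristic $-1$ are \emph{exceptional}: the pair of pants, the twice-punctured projective plane, the once-punctured Klein bottle, and the closed surface $N_3$ of non-orientable genus 3. All other surfaces with $\chi<0$ are \emph{non-exceptional}.

A \emph{centered splitting} of $G$ has a central vertex carrying $Q=\pi_1(\Sigma)$, with $\Sigma$ non-exceptional, and $n\ge1$ bottom vertices carrying groups $B_1,\dots,B_n$. It has one edge for each component of $\partial\Sigma$. This edge carries the fundamental group of the component and joins the central vertex to a bottom vertex. Thus $G=\pi_1(X)$, where the graph of spaces $X$ is made by attaching $\Sigma$ to spaces $X_i$ with $\pi_1(X_i)=B_i$.

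\begin{dfn}[\'Etage]\label{etage}
A centered splitting is \emph{retractable} if some conjugates $\tilde B_i$ of the $B_i$ generate their free product $H=\tilde B_1*\dots*\tilde B_n$, and there is a retraction $\rho:G\to H^+$ with $\rho(Q)$ non-abelian. Here $H^+=H$, except that $H^+=H*\grp t$ for some $t\in G\setminus\{1\}$ when $H$ is cyclic.

Then $G$ is an \emph{\'etage of surface type} over $H$. It is \emph{relative to} $A\subset H$ if $A$ is conjugate into a bottom group. A free product $G=H*\Z$ is an \emph{\'etage of free product type} over $H$, relative to every $A\subset H$.
\end{dfn}

If a group $A$ is conjugate into a bottom group of a retractable splitting, then after conjugating $H$ we get an \'etage relative to $A$.

\begin{rem}
These are the extended \'etages of \cite{GLS}, described by their retractions. We do not ask that the splitting be minimal, because this follows from retractability. Indeed, suppose that a bottom vertex has valence one and $B_i$ equals its edge group. Composing $\rho$ with $H^+\to\tilde B_i\to\Z/2\Z$ gives a map which is non-zero on exactly one component of $\partial\Sigma$. This is impossible since $\partial\Sigma$ is null-homologous mod 2.
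\end{rem}

\begin{dfn}[Prototype, core, test group]
A group containing $A$ is a \emph{prototype relative to $A$} if it is not an \'etage relative to $A$. Such a prototype $C$ is a \emph{core of $G$ relative to $A$} if there is a \emph{tower} $G=G_0>\dots>G_k=C$, with $k\geq0$ and each $G_i$ an \'etage over $G_{i+1}$ relative to $A$.

A \emph{test group relative to $A$} is a non-trivial prototype relative to $A$ which has no non-trivial free product decomposition with $A$ contained in a factor.
\end{dfn}

We omit ``relative to $A$'' when $A=\{1\}$. In this case test groups are one-ended, as $\Z$ is not a prototype. When $A$ is fixed, a \emph{morphism} between groups containing $A$ is a homomorphism equal to the identity on $A$, and an \emph{embedding} is an injective morphism. We write $G\equiv_A G'$ if $G$ and $G'$ contain $A$ and satisfy the same sentences with constants in $A$.

\paragraph{Counting embeddings.}
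The theorem follows quickly from the next statement (see Subsection \ref{deduce}).

\begin{prop}\label{count}
Let $J$ be a test group relative to $A$. One can assign an integer $n_A(J,G)\ge0$ to every torsion-free hyperbolic group $G\supset A$ so that:
\begin{enumerate}
\item if $G\equiv_A G'$, then $n_A(J,G)=n_A(J,G')$;
\item if $A\subset H$, then $n_A(J,H*K)$ equals $n_A(J,H)$ when $A\ne\{1\}$, and $n_A(J,H)+n_A(J,K)$ when $A=\{1\}$;
\item if $G$ is an \'etage over $H$ relative to $A$, then $n_A(J,G)=n_A(J,H)$;
\item $n_A(J,J)>0$, and $n_A(J,G)=0$ if there is no embedding $J\to G$.
\end{enumerate}
\end{prop}

To define $n_A(J,G)$, we sort morphisms $J\to G$ into classes according to their restrictions to the rigid vertex groups of $J$. We count the classes which contain an embedding and in which no morphism degenerates. One of the forbidden degenerations is to kill an essential curve on a surface. Unlike having non-abelian image, killing a curve survives composition with any retraction, and this is why Assertion 3 is easy.

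Section \ref{prelim} collects facts about surfaces, Section \ref{towers} gives a criterion for retractability, and Section \ref{cores} contains the proofs of Theorem \ref{main} and Proposition \ref{count}.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic groups}

In a torsion-free hyperbolic group, the centralizer of a non-trivial element is a maximal cyclic subgroup and is malnormal. Virtually abelian subgroups are cyclic, and retracts are hyperbolic. Actions on trees have no inversions. A subgroup is \emph{elliptic} if it fixes a vertex, and a tree or splitting is \emph{relative to $A$} if $A$ is elliptic.

In the next two theorems, $J$ is non-cyclic and freely indecomposable relative to an arbitrary subgroup $A$.

\begin{thm}[JSJ decomposition {\cite[Theorem 9.5]{GL}}, see also {\cite[Section 3]{PS}}]\label{jsj}
There is a splitting of $J$ relative to $A$, invariant under automorphisms fixing $A$, with the following properties.
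\begin{enumerate}
\item Each edge joins a vertex with cyclic group to a vertex with non-cyclic group, and carries a maximal cyclic subgroup of the latter. In the Bass--Serre tree, distinct edges at a non-cyclic vertex have stabilizers with trivial intersection.
\item Edge groups are \emph{universally elliptic}, that is, elliptic in all cyclic splittings relative to $A$.
\item A vertex group which is not universally elliptic is the fundamental group of a surface with $\chi<0$. Its incident edge groups, and its intersections with conjugates of $A$, are boundary subgroups. The group of each boundary component contains a conjugate of an incident edge group, or a non-trivial conjugate of $A$.
\end{enumerate}
\end{thm}

Let $\Mod_A(J)$ be the group generated by those Dehn twists of one-edge cyclic splittings relative to $A$ which are the identity on $A$.

\begin{thm}[Rips--Sela, Sela]\label{short}
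Let $G$ be a torsion-free hyperbolic group containing $A$.
\begin{enumerate}
\item There are finitely many embeddings $J\to G$, up to conjugation and precomposition by $\Mod_A(J)$.
\item There is a finite set $F\subset J\setminus\{1\}$ such that, for every non-injective morphism $\lambda:J\to G$, some $\lambda\sigma$ with $\sigma\in\Mod_A(J)$ kills an element of $F$.
\item Every embedding $J\to J$ is onto.
\item Every system of equations in finitely many variables with constants in $G$ is equivalent in $G$ to a finite subsystem.
\end{enumerate}
\end{thm}

See \cite[Theorems 4.1, 4.4, 4.2]{PS} for the first three assertions, \cite{RS,Se97,Se7} for the case $A=\{1\}$, and \cite[Theorem 1.22]{Se7} for the last one. The theorem also holds if $J$ is cyclic and $A\ne\{1\}$: there is then at most one morphism $J\to G$, and it is injective.

\subsection{Surfaces}\label{surf}

Curves are simple and closed. A curve is \emph{essential} if it is two-sided, is not boundary parallel, and bounds neither a disc nor a M\"obius band. When $\chi<0$, we represent essential curves by geodesics. We use the following standard facts.
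\begin{itemize}
\item A surface has finitely many essential curves, up to homeomorphisms fixing the boundary pointwise.
\item A non-exceptional surface carries a pseudo-Anosov map, so it is \emph{filled} by two essential curves: their complement consists of discs and collars of boundary components.
\item The pair of pants and the twice-punctured projective plane have no essential curve. The once-punctured Klein bottle has exactly one, which cuts it into a pair of pants \cite[Proposition A.3]{St}.
\item $N_3$ is, in a unique way, the union of a M\"obius band and a punctured torus \cite[Proposition 2.1]{GM}. Its essential curves are all equivalent under homeomorphisms, so they all lie in this torus.
\end{itemize}

Let $S$ be a surface with non-empty boundary. We call a homomorphism $p:\pi_1(S)\to G$ \emph{incompressible} if it kills no essential curve and no component of $\partial S$. A two-sided curve killed by such a map bounds a disc or a M\"obius band. This whole subsurface is killed, because $G$ is torsion-free.

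\begin{lem}\label{cut}
Let $p$ be incompressible, and let its image act on a tree so that images of boundary subgroups are elliptic. Then $S$ can be cut along disjoint two-sided curves, whose images are non-trivial and fix edges, into pieces on which $p$ is incompressible and has elliptic image.

In particular, the image of $p$ is elliptic if edge stabilizers are trivial.
\end{lem}

\begin{proof}
Take an equivariant map from the universal cover of $S$ to the tree which sends boundary lines to vertices and is transverse to midpoints of edges. The preimage of the midpoints projects to a finite family of disjoint two-sided curves. Their images fix edges, and the complementary pieces have elliptic images.

The killed curves of the family bound killed discs or M\"obius bands, which are nested or disjoint. Erase all curves lying in these closed subsurfaces. This does not change the images of the remaining pieces. Finally, a killed disc or M\"obius band of $S$ whose boundary lies in a piece contains no remaining curve, so it lies in that piece. Hence $p$ is incompressible on each piece.
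\end{proof}

\subsection{Two lemmas on centered splittings}

Fix a centered splitting of $G$, with Bass--Serre tree $T$. Distinct edges at a central vertex of $T$ have stabilizers with trivial intersection. Therefore
\begin{equation}\label{one}
\text{a non-trivial element of $G$ fixes at most one bottom vertex of $T$.}\tag{$*$}
\end{equation}

\begin{lem}[compare {\cite[Lemma 3.3]{GLS19}}]\label{key}
Let $p:\pi_1(S)\to G$ be incompressible. Suppose that the image of each boundary subgroup fixes a bottom vertex of $T$, but the image of $p$ does not. Then:
\begin{enumerate}
\item the image of $p$ contains a finite index subgroup of a conjugate of $Q$;
\item $\chi(S)\le\chi(\Sigma)$, and if $S=\Sigma$ then $p$ is an isomorphism onto a conjugate of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $S$ using Lemma \ref{cut}. Suppose that each piece fixes a bottom vertex. By \eqref{one}, adjacent lifts of pieces in the universal cover fix the same one, and so does the whole image of $p$. This is excluded, so for some piece $Z$ the group $P=p(\pi_1(Z))$ fixes no bottom vertex. After conjugating, $P\subset Q$. The boundary subgroups of $Z$ fix bottom vertices, so they are mapped into boundary subgroups of $Q$.

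Assume that $P$ has infinite index in $Q$. The corresponding cover of $\Sigma$ is not compact, so $P$ is the free product of a free group with the groups of the closed boundary components of this cover. By Lemma \ref{cut}, applied to $Z$ and this free splitting, $P$ is a boundary subgroup. It then fixes a bottom vertex, a contradiction. Thus $P$ has finite index $d$ in $Q$.

No piece is a disc, and $\pi_1(Z)$ maps onto the free group $P$, so
$$\chi(S)\le\chi(Z)\le d\,\chi(\Sigma)\le\chi(\Sigma).$$
If $S=\Sigma$, these are equalities. Then $p$ maps $\pi_1(Z)$ isomorphically onto $Q$, since free groups are Hopfian, and the complement of $Z$ consists of annuli and M\"obius bands. This isomorphism sends non-conjugate maximal boundary subgroups to non-conjugate maximal boundary subgroups, so $Z$ has no more boundary components than $\Sigma$. The complement of $Z$ therefore consists of collars of components of $\partial\Sigma$, and $\pi_1(Z)=\pi_1(\Sigma)$.
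\end{proof}

For an essential curve $\gamma\subset\Sigma$, let $\tilde\gamma$ be its preimage in the universal cover $\tilde X$, and let $T_\gamma$ be the $G$-tree dual to $\tilde\gamma$. The bottom groups are elliptic in $T_\gamma$. Its edge stabilizers are maximal cyclic in $G$, because $\pi_1(\gamma)$ is maximal cyclic in $Q$ and fixes only one vertex of $T$.

\begin{lem}\label{fill}
If $R\subset G$ is elliptic in every $T_\gamma$, it is conjugate into a bottom group.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ fill $\Sigma$. The group $R$ preserves a component $U$ of $\tilde X\setminus\tilde\alpha$ and a component $V$ of $\tilde X\setminus\tilde\beta$.

If $U\cap V=\emptyset$, then $R$ preserves the unique lift of $\alpha$ which bounds $U$ and separates it from $V$. Since $\alpha$ crosses $\beta$, no non-trivial element preserving this lift is elliptic in $T_\beta$. So $R=\{1\}$.

Suppose now that $U\cap V\ne\emptyset$. Any two points of $\tilde X$ are joined by a path meeting each copy of $\tilde\Sigma$ in at most one geodesic segment, hence crossing each line of $\tilde\alpha\cup\tilde\beta$ at most once. It follows that $U\cap V$ is connected, so it is a component of $\tilde X\setminus(\tilde\alpha\cup\tilde\beta)$. As $\alpha,\beta$ fill, its stabilizer is trivial or conjugate to a bottom group. This stabilizer contains $R$.
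\end{proof}

\section{Towers}\label{towers}

\subsection{Constructing a retraction}

\begin{prop}\label{crit}
Consider a centered splitting of $G$, and a homomorphism $p:Q\to G$ sending each boundary element to a conjugate. The splitting is retractable in each of the following cases:
\begin{itemize}
\item $p$ kills an essential curve;
\item $p$ has non-abelian image and is not an isomorphism onto a conjugate of $Q$.
\end{itemize}
\end{prop}

\begin{proof}
We first construct a homomorphism $\pi$ from $G$ to the abstract free product $B=B_1*\dots*B_n$ which agrees with a conjugation on each $B_i$.

Let $\calc$ be a maximal (possibly empty) family of disjoint non-parallel essential curves killed by $p$. Collapsing each of them to a point turns $\Sigma$ into a union of surfaces $\Sigma_j$ glued at finitely many points. The map $p$ factors through the fundamental group of this space, which is the free product of the $\pi_1(\Sigma_j)$ and a free group.

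If $\partial\Sigma_j\neq\emptyset$, the induced map $p_j$ on $\pi_1(\Sigma_j)$ is incompressible by maximality of $\calc$. Either $\calc\ne\emptyset$ and $\chi(\Sigma_j)>\chi(\Sigma)$, or $p_j=p$ is not an isomorphism onto a conjugate of $Q$. By Lemma \ref{key}, a conjugate of $p_j$ takes values in some $B_i$. Use these conjugates on the corresponding free factors, and the trivial map on the other factors, to define $q:Q\to B$.

For each edge $e$, let $c_e\in Q$ and $b_e\in B_i$ be the two images of a generator of its group. By \eqref{one}, elements of bottom groups which are conjugate in $G$ are conjugate in $B$, so $q(c_e)=g_eb_eg_e\m$ with $g_e\in B$. Now $G$ is obtained from $Q$ and the $B_i$ by adding letters $t_e$ with $c_e=t_eb_et_e\m$, and setting $t_{e_i}=1$ for one edge $e_i$ at each bottom vertex. Let $\pi$ be $q$ on $Q$ and conjugation by $g_{e_i}$ on $B_i$, and put $\pi(t_e)=g_eg_{e_i}\m$ when $e$ ends at the $i$-th bottom vertex.

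\medskip
$\bullet$ \emph{Suppose $n\ge2$.} By the Kurosh subgroup theorem,
$$\pi(G)=\pi(\tilde B_1)*\dots*\pi(\tilde B_n)*L$$
for some conjugates $\tilde B_i\subset G$ of the $B_i$ and some group $L$. As $\pi$ is injective on each $\tilde B_i$, these groups generate their free product, and killing $L$ yields a retraction $\rho$ onto it. The group $\rho(Q)$ contains non-trivial elements conjugate into two different factors, so it is non-abelian.

\medskip
$\bullet$ \emph{Suppose $n=1$.} A conjugate $\rho$ of $\pi$ is a retraction onto $B_1$. If $\calc=\emptyset$, then $\rho(Q)$ is conjugate to $p(Q)$ and we are done. Otherwise $\rho$ kills a curve $\gamma\in\calc$, which we use to modify $\rho$.

Choose the basepoint on a component of $\partial\Sigma$, representing $c\in Q\cap B_1$. Let $G_0\supset B_1$ be the fundamental group of the component of $X\setminus\gamma$ containing $X_1$. We define an element $s\in G$, and a map $\hat\rho:G\to B_1*\grp t$ equal to $\rho$ on $G_0$ and sending $s$ to the new letter $t$.

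If $\gamma$ separates $X$, it bounds a subsurface $Y$ which is neither a disc nor a M\"obius band, and $G=G_0*_{\pi_1(\gamma)}\pi_1(Y)$. We map $\pi_1(Y)$ onto $\grp t$, killing $\gamma$, and we let $s\in\pi_1(Y)\subset Q$ be a preimage of $t$.

If $\gamma$ does not separate $X$, then $G$ is an HNN extension of $G_0$ over $\pi_1(\gamma)$. Any loop $s$ crossing $\gamma$ once is a stable letter, and we may send it to $t$. We take $s\in Q$ if $\gamma$ does not separate $\Sigma$. If it does, we let $s$ run in $\Sigma$ to a boundary component on the other side of $\gamma$, and come back in $X_1$.

In every case $Q$ contains $sc's\m$ for some non-trivial $c'\in B_1$ (take $c'=c$ if $s\in Q$). If $B_1$ is cyclic, substituting $s$ for $t$ turns $\hat\rho$ into a retraction onto $\grp{B_1,s}=B_1*\grp s$. It fixes the non-commuting elements $c$ and $sc's\m$ of $Q$. If $B_1$ is not cyclic, malnormality of centralizers provides $x\in B_1$ such that $c$ and $xc'x\m$ do not commute, and we substitute $x$ for $t$.
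\end{proof}

\subsection{Prototypes}

\begin{lem}\label{proto}
\begin{enumerate}
\item If $J*K$ is a prototype relative to $A\subset J$, then $J$ is a prototype relative to $A$, and $K$ is a prototype.
\item The fundamental group of a closed non-exceptional surface is not a prototype.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $J$ and $K$ are non-trivial. An \'etage structure on one factor (relative to $A$ if this factor is $J$) gives one on $J*K$ relative to $A$. This is clear for the free product type. For the surface type, add the other factor to the bottom group $\tilde B_1$ and extend $\rho$ by the identity. If there is an extra letter $t$, send it to a non-trivial element of the added factor.

For the second assertion, write the surface relation as
$$[a_1,b_1]=[a_2,b_2]\cdots[a_g,b_g]\quad(g\ge2)\qquad\text{or}\qquad a_1^2=a_2^2\cdots a_g^2\quad(g\ge4).$$
This displays a centered splitting with bottom group $\grp{a_1,b_1}$ or $\grp{a_1}$. Retract onto $\grp{a_1,b_1}$ by $(a_2,b_2)\mapsto(a_1,b_1)$, or onto $\grp{a_1}*\grp{a_3}$ by $(a_2,a_4)\mapsto(a_1,a_3\m)$, killing the remaining generators.
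\end{proof}

\section{Recovering the core from a count}\label{cores}

\subsection{Proof of Theorem \ref{main} from Proposition \ref{count}}\label{deduce}

Identify $A$ with $f(A)$, so that $G\equiv_AG'$. Write
$$C=C_0*C_1*\dots*C_k,\qquad C'=C'_0*C'_1*\dots*C'_l,$$
where $C_0,C'_0$ are the smallest free factors containing $A$, and the other factors are non-trivial and freely indecomposable. By Lemma \ref{proto}, these other factors are test groups. If $A\ne\{1\}$, then $C_0$ and $C_0'$ are test groups relative to $A$.

We first show that there is an isomorphism $C_0\to C'_0$ equal to the identity on $A$. Both groups are trivial if $A=\{1\}$. Otherwise, Proposition \ref{count} gives
$$0<n_A(C_0,C_0)=n_A(C_0,G)=n_A(C_0,G')=n_A(C_0,C'_0).$$
So there is an embedding $C_0\to C'_0$, and by symmetry one in the other direction. They are isomorphisms by the co-Hopf property (Theorem \ref{short}).

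We now use the proposition with the trivial group in place of $A$, and drop the subscript. For every test group $J$ we have $n(J,C)=n(J,G)=n(J,G')=n(J,C')$. Since $C_0\simeq C'_0$, additivity gives
$$\sum_{i=1}^k n(J,C_i)=\sum_{j=1}^l n(J,C'_j).$$
Cancel pairs of isomorphic factors from the two sides as long as possible, and suppose that some factor remains. By the co-Hopf property, embeddability is a partial order on isomorphism classes of test groups. Let $J$ be maximal among the remaining factors, say $J=C_i$. The left-hand side is positive, so $J$ embeds in a remaining $C'_j$. By maximality $J\simeq C'_j$, a contradiction.

Thus $k=l$ and $C_i\simeq C'_i$ after reordering. The free product of these isomorphisms with $C_0\to C'_0$ extends $f$.\qed

\medskip
The remaining subsections prove Proposition \ref{count}. We fix a test group $J$ relative to $A$.

\subsection{Adjusting the JSJ decomposition}

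Call a subgroup of $J$ \emph{rigid} if it is elliptic in every $J$-tree relative to $A$ whose edge stabilizers are trivial or maximal cyclic. The treatment of exceptional surfaces in the next lemma comes from \cite[Remark 9.32]{GL} and \cite{GLS19}.

\begin{lem}\label{delta}
The group $J$ has a (possibly trivial or non-minimal) splitting $\Delta$ such that:
\begin{enumerate}
\item Assertion 1 of Theorem \ref{jsj} holds;
\item each vertex group is either rigid or a \emph{surface group} $\pi_1(S)$, where $S$ is non-exceptional, $\partial S\ne\emptyset$, and incident edges correspond bijectively to components of $\partial S$;
\item $A$ is conjugate into a rigid vertex group;
\item each $\sigma\in\Mod_A(J)$ agrees with a conjugation on every rigid vertex group, and permutes the conjugacy classes of surface groups.
\end{enumerate}
\end{lem}

\begin{proof}
If $J$ is cyclic, take the trivial splitting. Otherwise start with the splitting of Theorem \ref{jsj}. If a boundary component of a surface has no incident edge, attach an edge and a terminal vertex, both carrying the group of this component. Now $A$ fixes a vertex whose group is universally elliptic. By Lemma \ref{proto}, the only closed surface that may occur is $N_3$.

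Cut each once-punctured Klein bottle along its essential curve, and put a cyclic vertex in the middle of the new edge. If the surface is $N_3$, cut it into a punctured torus and a M\"obius band. The resulting splitting $\Delta$ satisfies 1 and 3, and is still invariant under automorphisms fixing $A$.

Let the group of an exceptional surface of the original splitting act on a tree as in the definition of rigidity. Its boundary subgroups are elliptic, so it fixes a vertex or its minimal subtree is dual to a family of disjoint two-sided curves, none of them null-homotopic or boundary parallel \cite[Theorem III.2.6]{MS}. These curves are essential, because edge stabilizers are closed under taking roots. By the list in Subsection \ref{surf}, all vertex groups of $\Delta$ coming from exceptional surfaces are therefore rigid, except for the punctured torus in $N_3$. This proves 2. Surface groups are not rigid, as they contain essential curves, so automorphisms fixing $A$ permute their conjugacy classes.

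Finally, consider a Dehn twist of a one-edge splitting over $\grp c$ relative to $A$, and let $Z$ be the centralizer of $c$. By malnormality of $Z$, the edges fixed by $c$ form one $Z$-orbit. Since $Z$ is elliptic, they have a common endpoint. Folding them together equivariantly gives a splitting over $Z$, of which our automorphism is still a Dehn twist. Rigid groups are elliptic in this splitting, so the twist acts on them by conjugation.
\end{proof}

The vertex groups of $\Delta$ are finitely generated, since $J$ and the edge groups are. Cyclic vertex groups are rigid. In particular there is a non-trivial rigid vertex group, and the boundary subgroups of surface groups are conjugate into rigid vertex groups.

\subsection{Faithful classes}

\begin{dfn}[Faithful class]\label{faith}
Two morphisms $\lambda,\mu:J\to G$ are \emph{equivalent}, written $\lambda\sim\mu$, if their restrictions to each rigid vertex group of $\Delta$ differ by a conjugation (depending on the vertex). A morphism is \emph{full} if every surface group of $\Delta$ has non-abelian image. It is \emph{pinching} if it kills an essential curve on some surface of $\Delta$.

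An equivalence class is \emph{faithful} if:
\begin{enumerate}
\item[(i)] it contains a full morphism;
\item[(ii)] all its full morphisms are injective;
\item[(iii)] it contains no pinching morphism.
\end{enumerate}
We define $n_A(J,G)$ as the number of faithful classes of morphisms $J\to G$.
\end{dfn}

A faithful class contains an embedding, so $n_A(J,G)=0$ if there is none. By Lemma \ref{delta}, precomposition by $\Mod_A(J)$ preserves each class and preserves fullness. Hence $n_A(J,G)$ is finite by Assertion 1 of Theorem \ref{short}.

\begin{proof}[Proof of Assertion 1 of Proposition \ref{count}]
Fix a finite presentation of $J$. Morphisms from $J$ to $G$ or $G'$ are the solutions of a system of equations with constants in $A$, consisting of the relations of $J$ and one equation for each element of $A$. By Theorem \ref{short}, a single finite subsystem suffices in both groups. Fullness is a quantifier-free condition, and equivalence is an existential one.

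Let $F$ be the union of the finite sets that Theorem \ref{short} provides for $G$ and $G'$. In both groups, (ii) holds if and only if no full morphism in the class kills an element of $F$.

Let $E\subset J$ be a finite set representing the essential curves on the surfaces of $\Delta$, up to homeomorphisms fixing the boundary pointwise. Such a homeomorphism extends to an automorphism of $J$ which fixes $A$ and is a conjugation on each rigid vertex group. So (iii) holds if and only if no morphism in the class kills an element of $E$.

Consequently, for each $N$, one sentence with constants in $A$ says in both $G$ and $G'$ that there are $N$ pairwise inequivalent full morphisms whose classes satisfy (ii) and (iii).
\end{proof}

\subsection{Free products and \'etages}

Suppose that $\rho:G\to H$ is a retraction, with $A\subset H$. Applying $\rho$ to conjugating elements shows that two morphisms $J\to H$ which are equivalent in $G$ are equivalent in $H$. So, if $\kappa$ is a class of morphisms to $G$, the set $\kappa_H$ of its members with values in $H$ is empty or is a class of morphisms to $H$.

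\begin{lem}\label{transfer}
Let $\kappa$ be the class of an embedding $\mu:J\to G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G=H*K$, the map $\rho$ is the projection onto $H$, and $\mu(J)\subset H$;
\item[(b)] $\rho$ is the retraction of an \'etage of surface type relative to $A$, and $H$ denotes its image.
\end{enumerate}
Then $\kappa_H\ne\emptyset$, and $\kappa$ is faithful if and only if $\kappa_H$ is faithful.
\end{lem}

\begin{proof}
Call a subgroup of $G$ \emph{low} if it is conjugate into $H$ in case (a), or into a bottom group in case (b). On a low subgroup, $\rho$ agrees with a conjugation.

If $R$ is a rigid vertex group of $\Delta$, then $\mu(R)$ is low. This is clear in case (a). In case (b), the group $J$ acts through $\mu$ on each tree $T_\gamma$, relative to $A$ and with trivial or maximal cyclic edge stabilizers, so Lemma \ref{fill} applies. It follows that every $\lambda\in\kappa$ sends the rigid vertex groups injectively to low subgroups. In particular
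$$\rho\lambda\in\kappa_H\quad\text{for all }\lambda\in\kappa.$$

We claim that \emph{if $\lambda\in\kappa$ is full and not pinching, then $\rho\lambda$ is full}. Let $\pi_1(S)$ be a surface group of $\Delta$, and let $P=\lambda(\pi_1(S))$. The restriction of $\lambda$ to $\pi_1(S)$ is incompressible, and boundary subgroups have low images. In case (a), $P$ is low by Lemma \ref{cut}. In case (b), $P$ is low or contains a finite index subgroup of a conjugate of $Q$, by Lemma \ref{key}. If $P$ is low, then $\rho(P)\simeq P$ is non-abelian. Otherwise $\rho(P)$ is non-abelian because $\rho(Q)$ is not virtually abelian. This proves the claim.

If $\kappa$ is faithful, then $\rho\mu\in\kappa_H$ is full by the claim, and $\kappa_H$ inherits (ii) and (iii).

Conversely, suppose that $\kappa_H$ is faithful. The morphism $\mu\in\kappa$ is full. No $\lambda\in\kappa$ is pinching, because $\rho\lambda\in\kappa_H$ would be pinching too. If $\lambda\in\kappa$ is full, then $\rho\lambda$ is full by the claim, hence injective, so $\lambda$ is injective.
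\end{proof}

\begin{proof}[Proof of Assertions 2 and 3 of Proposition \ref{count}]
Let $G=H*K$ with $A\subset H$. If $A\ne\{1\}$, every embedding $J\to G$ takes values in $H$, since $J$ is freely indecomposable relative to $A$. If $A=\{1\}$, every embedding is conjugate to one with values in $H$ or in $K$. No class contains embeddings of both kinds, because $\Delta$ has a non-trivial rigid vertex group. As every faithful class contains an embedding, Assertion 2 follows from case (a) of the lemma.

In particular $n_A(J,H*\Z)=n_A(J,H)$, since a one-ended group does not embed in $\Z$. If $G$ is an \'etage of surface type over $H$, case (b) gives $n_A(J,G)=n_A(J,H^+)$, and $H^+$ is $H$ or $H*\Z$. This proves Assertion 3.
\end{proof}

\subsection{The class of the identity}\label{ident}

\begin{proof}[Proof of Assertion 4 of Proposition \ref{count}]
We show that the class of the identity of $J$ is faithful. It satisfies (i). Let $r:J\to J$ belong to this class, and let $Q$ be a surface group of $\Delta$. Collapsing the edges not incident to its vertex gives a centered splitting of $J$, with $A$ conjugate into a bottom group. This splitting is not retractable, because $J$ is a prototype relative to $A$. Since $r$ sends the boundary elements of $Q$ to conjugates, Proposition \ref{crit} shows that $r$ is not pinching. This is (iii).

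Suppose that $r$ is full. By the same proposition, $r$ maps each surface group, hence each vertex group, isomorphically onto a conjugate. We must deduce that $r$ is injective.

Let $T$ be the Bass--Serre tree of $\Delta$, with vertex stabilizers $J_v$. By Assertion 1 of Lemma \ref{delta}, a segment fixed by a non-trivial element has no non-cyclic vertex in its interior. So for each vertex $v$ there is a unique vertex $\varphi(v)$ in its orbit with $r(J_v)=J_{\varphi(v)}$, and $\varphi$ sends adjacent vertices to adjacent vertices. The map $\varphi:T\to T$ is $r$-equivariant. We check that it is locally injective.

The stabilizers of two distinct edges at a non-cyclic vertex $v$ generate a non-cyclic subgroup of $J_v$. Its image under $r$ is non-cyclic, so these edges have distinct images.

Now let $v,v'$ be neighbours of a cyclic vertex $w$, with $\varphi(v)=\varphi(v')$. Then $v'=gv$ for some $g\in J$. Since $r(g)\in J_{\varphi(v)}=r(J_v)$, we may choose $g\in\ker r$. The neighbours $w$ and $gw$ of $v'$ have the same image, so $gw=w$ by the previous paragraph. As $r$ is injective on $J_w$, we get $g=1$ and $v=v'$.

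A locally injective map of trees is injective. So $\ker r$ acts trivially on $T$. It lies in a vertex group, and is therefore trivial.
\end{proof}

This completes the proofs of Proposition \ref{count} and Theorem \ref{main}.

\end{document}
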